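\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\title[Spectral gaps for a two term potential]
{A short proof of the gap asymptotics for the Hill operator with a two term potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Djakov and Mityagin found the asymptotics of the spectral gaps $\gamma_n$ of the operator
$Ly=-y''-[4\alpha t\cos 2x+2\alpha^2\cos 4x]y$, both as $\alpha\to0$ and as $n\to\infty$.
We give a short self-contained proof of one formula that contains both results:
for bounded $\alpha,t$ and small $\delta=|\alpha|(1+\log n)/n$,
$$
\gamma_n=\frac{8|\alpha|^n}{2^n[(n-1)!]^2}\prod_{j=1}^n|t+n+1-2j|\,\bigl(1+O(\delta)\bigr).
$$
After the substitution $y=u\exp(\frac{\alpha}{2}e^{2ix})$ the Fourier coefficients obey a slightly
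perturbed first order recurrence, and the product is read off from it.
Closed gaps and complex Fourier coefficients need no separate treatment.
A few more lines remove the logarithm from the remainder.
\end{abstract}

\maketitle

\section{Introduction. Main results}

Let $v$ be a real continuous function of period $\pi$. The spectrum of the Hill operator
$$
Ly=-y''+v(x)y
$$
on the line consists of bands, separated by the instability zones (or gaps)
$(\lambda_n^-,\lambda_n^+)$, $n\ge1$. The endpoints $\lambda_n^-\le\lambda_n^+$ are the $n$-th and
the $(n+1)$-st eigenvalues, counted with multiplicity, of $L$ on $[0,\pi]$ under the boundary conditions
\begin{equation}\label{bc}
y(\pi)=(-1)^ny(0),\qquad y'(\pi)=(-1)^ny'(0);
\end{equation}
see \cite{E,MW}. We write $\gamma_n=\lambda_n^+-\lambda_n^-$.

For the Mathieu potential $2a\cos2x$ one has $\gamma_n\sim 8(|a|/4)^n/[(n-1)!]^2$.
This is due to Levy and Keller \cite{LK} when $a\to0$, and to Harrell \cite{Har} and
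Avron and Simon \cite{AS} when $n\to\infty$. Hochstadt \cite{Ho} gave another proof,
and sharper remainders are found in \cite{AD,An}.

Djakov and Mityagin \cite{DM} settled the next case,
\begin{equation}\label{v}
v(x)=a_1e^{2ix}+\overline{a}_1e^{-2ix}+a_2e^{4ix}+\overline{a}_2e^{-4ix},
\end{equation}
in terms of the parameters $\alpha,t$ given by
\begin{equation}\label{par}
a_1=-2\alpha t,\qquad a_2=-\alpha^2 .
\end{equation}
Their main theorems concern $v=-4\alpha t\cos2x-2\alpha^2\cos4x$, with $\alpha,t$ both real or both
imaginary; arbitrary $\alpha,t\in\mathbb C$ are admitted in \cite[Sect.~6]{DM}.
For $\alpha\to0$ they proved
\begin{equation}\label{small}
\gamma_n=\frac{8|\alpha|^n\,(1+O(\alpha))}{2^n[(n-1)!]^2}\times
\begin{cases}
\prod_{k=1}^{n/2}|t^2-(2k-1)^2|, & n\text{ even},\\[4pt]
|t|\prod_{k=1}^{(n-1)/2}|t^2-(2k)^2|, & n\text{ odd},
\end{cases}
\end{equation}
and for $n\to\infty$
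\begin{equation}\label{large}
\gamma_n=\frac{8|\alpha|^n}{2^n[(n-2)!!]^2}\left[1+O\left(\frac{\log n}{n}\right)\right]\times
\begin{cases}
|\cos\frac{\pi t}{2}|, & n\text{ even},\\[4pt]
\frac2\pi|\sin\frac{\pi t}{2}|, & n\text{ odd}.
\end{cases}
\end{equation}
The remainders are relative, so these formulas also say that the gap is closed when the main term vanishes.

The proof in \cite{DM} expresses $\gamma_n$ through a sum over walks from $-n$ to $n$ with steps
$\pm2,\pm4$. The forward walks give a polynomial in $t$, whose roots are found from the theory of
coexistence of periodic solutions. The remaining walks are counted and compared with the forward ones,
the cancellations among the latter are controlled, and the closed gaps in \eqref{large} are taken from
\cite{DM05}. Later the polynomial was evaluated algebraically by Zagier \cite{Z} and by
Rosenberg \cite{R}, and leading terms for a small parameter were found for more general equations by
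Volkmer \cite{V}. For $n\to\infty$, the later treatments known to us \cite{DM09,Luo} still rest on the
analysis of walks from \cite{DM}.

We prove \eqref{small} and \eqref{large} for all complex $\alpha,t$ (Theorem~\ref{thm2}),
as two cases of one uniform estimate (Theorem~\ref{thm1}). The proof uses no walks, no coexistence
theory and no combinatorial identity. Its tools are the min-max principle and one Neumann series.

The starting point is the classical substitution $y=ue^{\alpha\cos2x}$, which leads to Ince's equation
and to a three term recurrence (see \cite[Ch.~VII]{MW}); in \cite{DM} it serves to locate the roots
mentioned above. Near the frequencies $\pm n$, however, all three coefficients of that recurrence are of
order $n$, so none is negligible as $n\to\infty$. We use only \emph{half} of the exponent:
$$
y=u\exp\left(\tfrac{\alpha}{2}e^{2ix}\right).
$$
This removes the term $a_2e^{4ix}$ and leaves the negative frequencies of $v$ unchanged.
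Now only one term of the recurrence raises the frequency, and the product of its coefficients is the
product in \eqref{small}. The terms that lower the frequency have bounded coefficients, so they are a
small perturbation in both limits.

Sections 2--4 contain the whole proof. In Section~5 we improve the remainder in \eqref{large} to
$O(1/n)$ and recover the identities for squares of integers from \cite[Sect.~4]{DM}.

\section{Preliminaries}

1. Let $v$ be given by \eqref{v}, with arbitrary $a_1,\alpha\in\mathbb C$ and $a_2=-\alpha^2$.
Fix $R\ge1$, let $n\ge1$, and put
\begin{equation}\label{eps}
\varepsilon=|a_1|+|\alpha|,\qquad \eta=\varepsilon/n,\qquad \delta=\eta\,(1+\log n).
\end{equation}
In Sections 2 and 3 we assume that $\varepsilon\le R$ and that $\delta$ is small enough in terms of $R$.
All constants in $O(\cdot)$ there depend on $R$ only.

We consider $L$ with the boundary conditions \eqref{bc} and use the scalar product
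$(f,g)=\frac1\pi\int_0^\pi f\overline g\,dx$. The functions
$\varphi_j=e^{i(2j-n)x}$, $j\in\mathbb Z$, form an orthonormal basis, and for $L^0=-d^2/dx^2$ we have
\begin{equation}\label{free}
(n^2-L^0)\varphi_j=4j(n-j)\varphi_j .
\end{equation}
If $j\ne0,n$, then
\begin{equation}\label{elem}
2|j(n-j)|\ge|j|+|n-j|\ge\max(n,|2j-n|).
\end{equation}
Let $P$ be the orthogonal projection onto the plane $E$ spanned by $\varphi_0$ and
$\varphi_n=\overline{\varphi}_0$. By the min-max principle,
\begin{equation}\label{loc}
|\lambda_n^\pm-n^2|\le\max|v|\le 2R\varepsilon .
\end{equation}
Since $v$ is real, we can choose \emph{real} orthonormal eigenfunctions $y^\pm$ for $\lambda_n^\pm$.
\medskip

2. Let $G$ be the operator of multiplication by $\exp(\frac\alpha2e^{2ix})$. Both $G$ and $G^{-1}$
preserve the domain of $L$, and their norms are at most $e^{R/2}$. Differentiating and using
$a_2+\alpha^2=0$, we get
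$$
G^{-1}LGu=-u''-2i\alpha e^{2ix}u'
+\left[(a_1+2\alpha)e^{2ix}+\overline a_1e^{-2ix}+\overline a_2e^{-4ix}\right]u .
$$
Hence, for $u=\sum u_j\varphi_j$, the $j$-th coefficient of $G^{-1}(L-n^2-z)Gu$ is
\begin{equation}\label{rec}
c_ju_{j-1}-d_ju_j+\overline a_1u_{j+1}+\overline a_2u_{j+2},
\end{equation}
where
\begin{equation}\label{cd}
c_j=a_1+2\alpha(2j-1-n),\qquad d_j=4j(n-j)+z .
\end{equation}

\begin{Lemma}\label{lem}
If $g$ is in the domain of $L$ and $\|(L-n^2)g\|=O(\varepsilon)\|g\|$, then
$$
\|g-Pg\|=O(\eta)\|g\|,\qquad \|g-PG^{\pm1}g\|=O(\eta)\|g\| .
$$
In particular, this holds for $g=y^\pm$ and for all $g\in E$.
\end{Lemma}

\begin{proof}
We have $\|(L^0-n^2)g\|=O(\varepsilon)\|g\|$, so \eqref{free} and \eqref{elem} give the first estimate.
Therefore it is enough to check the second one on $E$. There
$$
PG^{\pm1}\varphi_n=\varphi_n,\qquad
PG^{\pm1}\varphi_0=\varphi_0+\frac{(\pm\alpha/2)^n}{n!}\,\varphi_n ,
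$$
and $|\alpha|^n/n!\le \eta R^{n-1}/(n-1)!\le e^R\eta$.
\end{proof}

3. The next statement takes the place of the Lyapunov--Schmidt formula for $\gamma_n$ in
\cite[Sect.~2]{DM}, on which it is modelled.

\begin{Proposition}\label{prop}
Suppose that $u$ is in the domain of $L$ and
\begin{equation}\label{quasi}
Pu=\varphi_0,\qquad G^{-1}(L-\lambda_n^-)Gu=A\varphi_0+B\varphi_n
\end{equation}
for some $A,B\in\mathbb C$. Then $\gamma_n=2|B|\,(1+O(\eta))$.
\end{Proposition}

\begin{proof}
Put $f=Gu$ and $r=A\varphi_0+B\varphi_n$, so that $(L-\lambda_n^-)f=Gr$. As $L$ is self-adjoint,
$(Gr,y^-)=0$ and $(Gr,y^+)=\gamma_n(f,y^+)$. By Lemma~\ref{lem},
$$
(Gr-r,y^\pm)=(Gr,y^\pm-Py^\pm)+(PGr-r,y^\pm)=O(\eta)\|r\| .
$$
Thus
\begin{equation}\label{pair}
(r,y^-)=O(\eta)\|r\|,\qquad (r,y^+)=\gamma_n(f,y^+)+O(\eta)\|r\| .
\end{equation}
Here $(r,y^\pm)=(r,Py^\pm)$. By the same lemma, $Py^-$ and $Py^+$ form a basis of $E$ with Gram matrix
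$I+O(\eta)$. So the vector in $\mathbb C^2$ with components \eqref{pair} has length $\|r\|(1+O(\eta))$,
which gives
\begin{equation}\label{key}
\gamma_n\,|(f,y^+)|=\|r\|\,(1+O(\eta)).
\end{equation}

It remains to evaluate $\|r\|$ and $|(f,y^+)|$. Since $y^\pm$ are real,
\begin{equation}\label{half}
|(\varphi_0,y^\pm)|=|(\varphi_n,y^\pm)|=\|Py^\pm\|/\sqrt2=1/\sqrt2+O(\eta).
\end{equation}
The first relation in \eqref{pair} now shows that $|A|-|B|=O(\eta)\|r\|$, whence
$$
\|r\|=\sqrt2\,|B|\,(1+O(\eta)).
$$
By \eqref{key} and \eqref{loc}, $\|r\|=O(\varepsilon)\|f\|$, so Lemma~\ref{lem} applies to $f$.
As $PG^{-1}f=\varphi_0$, it gives $\|f-\varphi_0\|=O(\eta)\|f\|$, and therefore
$\|f-\varphi_0\|=O(\eta)$. By \eqref{half},
$$
|(f,y^+)|=1/\sqrt2+O(\eta).
$$
Substituting the last two displays into \eqref{key} completes the proof.
\end{proof}

\section{A uniform asymptotic formula for the spectral gaps}

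\begin{Theorem}\label{thm1}
For every $R\ge1$ there is $\delta_0>0$ with the following property. Let $v$ be the potential \eqref{v}
with $a_2=-\alpha^2$, let $n\ge1$, and let $\varepsilon,\delta$ be as in \eqref{eps}.
If $\varepsilon\le R$ and $\delta\le\delta_0$, then
\begin{equation}\label{main}
\gamma_n=\frac{8}{4^n[(n-1)!]^2}\prod_{j=1}^n\bigl|a_1+2\alpha(2j-1-n)\bigr|\;\bigl(1+O(\delta)\bigr),
\end{equation}
where the constant in $O(\delta)$ depends only on $R$.
\end{Theorem}

\begin{proof}
We construct a function $u$ that satisfies \eqref{quasi} and compute $B$. Take $z=\lambda_n^--n^2$.
We need $u_0=1$ and $u_n=0$, and \eqref{rec} has to vanish for all $j\ne0,n$.
\medskip

{\em Step 1. Factoring out the product.}
By \eqref{loc}, $|z|\le 2R\eta n\le n$. So \eqref{elem} and \eqref{cd} give
\begin{equation}\label{bounds}
|d_j|\ge2|j(n-j)|\ge n,\qquad |c_j|\le6R|j(n-j)|\le3R|d_j|\qquad(j\ne0,n).
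\end{equation}
Put
$$
q_j=\begin{cases}6R,& j\le0,\\ c_j/d_j,&0<j<n,\\ 0,& j\ge n,\end{cases}
\qquad\qquad
p_j=\begin{cases}(6R)^j,& j\le0,\\ q_1\cdots q_j,& j>0.\end{cases}
$$
Then $p_j=q_jp_{j-1}$ and $|q_j|\le6R$ for all $j$. We look for $u$ in the form
$$
u_j=p_j\xi_j ,
$$
where $\xi=(\xi_j)_{j<n}$ is a bounded sequence with $\xi_0=1$, extended by zero to $j\ge n$.
For any such $\xi$ the coefficients $u_j$ vanish for $j\ge n$ and decay geometrically as $j\to-\infty$.
So $u$ is in the domain of $L$, $Pu=\varphi_0$, and \eqref{rec} vanishes for $j>n$.
For $j=n$ the expression \eqref{rec} equals
\begin{equation}\label{B}
B=c_nu_{n-1}=\frac{c_1\cdots c_n}{d_1\cdots d_{n-1}}\,\xi_{n-1}.
\end{equation}
For $j<n$, $j\ne0$, it equals $d_jp_j\,[\theta_j\xi_{j-1}-\xi_j+(K\xi)_j]$, where
$$
(K\xi)_j=\frac{q_{j+1}}{d_j}\left(\overline a_1\xi_{j+1}+\overline a_2q_{j+2}\xi_{j+2}\right),
\qquad
\theta_j=\begin{cases}1,&0<j<n,\\ c_j/(6Rd_j),&j<0.\end{cases}
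$$
Thus it suffices to find a bounded solution of
\begin{equation}\label{sys}
\xi_0=1,\qquad \xi_j=\theta_j\xi_{j-1}+(K\xi)_j\quad(j<n,\ j\ne0).
\end{equation}
Nothing has been divided by $c_j$ or $p_j$, so these numbers are allowed to vanish.
\medskip

{\em Step 2. Solving \eqref{sys}.}
Let $\chi_j=1$ for $0\le j<n$ and $\chi_j=0$ for $j<0$. Summing the equations with positive indices, we
rewrite \eqref{sys} as $\xi=\chi+T\xi$, where
$$
(T\xi)_j=\begin{cases}\sum_{0<k\le j}(K\xi)_k,&0\le j<n,\\[3pt]
\theta_j\xi_{j-1}+(K\xi)_j,&j<0.\end{cases}
$$
We have $(K\xi)_j=O(\varepsilon)\|\xi\|_\infty/|d_j|$. By \eqref{bounds}, $|\theta_j|\le1/2$ and
$|d_j|\ge n$ for $j<0$, while
\begin{equation}\label{harm}
\sum_{0<j<n}\frac1{|d_j|}\le\sum_{0<j<n}\frac1{2j(n-j)}=\frac1n\sum_{0<j<n}\frac1j\le\frac{1+\log n}{n}.
\end{equation}
So the norm of $T$ in $\ell^\infty$ is at most $1/2+O(\delta)\le3/4$. Moreover
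$\|T\chi\|_\infty=O(\delta)$, because $\chi_{j-1}=0$ for $j<0$. Hence $\xi=(1-T)^{-1}\chi$ solves
\eqref{sys}, and
$$
\|\xi-\chi\|_\infty=\|(1-T)^{-1}T\chi\|_\infty=O(\delta).
$$
In particular, $\xi_{n-1}=1+O(\delta)$.
\medskip

{\em Step 3. Conclusion.}
Since $z=O(\varepsilon)$, \eqref{harm} also gives
\begin{equation}\label{den}
\frac{d_1\cdots d_{n-1}}{4^{n-1}[(n-1)!]^2}
=\prod_{0<j<n}\left(1+\frac{z}{4j(n-j)}\right)=1+O(\delta).
\end{equation}
Now \eqref{main} follows from \eqref{B} and Proposition~\ref{prop}.
\end{proof}

\section{The asymptotics for small $\alpha$ and for large $n$}

\begin{Theorem}[Djakov and Mityagin]\label{thm2}
Let $v$ be given by \eqref{v} and \eqref{par}, where $\alpha,t\in\mathbb C$.
Then \eqref{small} holds as $\alpha\to0$ with $t,n$ fixed, and \eqref{large} holds as $n\to\infty$ with
$\alpha,t$ fixed.
\end{Theorem}

\begin{proof}
Here $\varepsilon=|\alpha|(1+2|t|)$, so Theorem~\ref{thm1} applies in both limits, with
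$\delta=O(\alpha)$ and $\delta=O((\log n)/n)$ respectively. It reads
$$
\gamma_n=\frac{8|\alpha|^n\,\Pi_n}{2^n[(n-1)!]^2}\,(1+O(\delta)),\qquad
\Pi_n=\prod_{j=1}^n|t+n+1-2j| .
$$
Pairing the factors with indices $j$ and $n+1-j$ gives \eqref{small}. It also gives
$$
\frac{\Pi_n}{[(n-1)!!]^2}=
\begin{cases}
\prod_{k=1}^{n/2}\left|1-t^2/(2k-1)^2\right|,&n\text{ even},\\[4pt]
|t|\prod_{k=1}^{(n-1)/2}\left|1-t^2/(2k)^2\right|,&n\text{ odd}.
\end{cases}
$$
These are partial products of Euler's products for $|\cos\frac{\pi t}2|$ and
$\frac2\pi|\sin\frac{\pi t}2|$, and the omitted factors multiply to $1+O(1/n)$.
Since $(n-1)!=(n-1)!!\,(n-2)!!$, we obtain \eqref{large}.
\end{proof}

\section{Comments and refinements}

1. {\em Theorem~\ref{thm1} remains true with $\eta=\varepsilon/n$ in place of $\delta$. Consequently the
remainder in \eqref{large} is $O(1/n)$.}

To see this we may assume $n\ge3$. The logarithm entered only through the two uses of \eqref{harm}.
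In Step 2 it is enough to bound $\sum_{0<j<n}|q_{j+1}/d_j|$. For $0<j<n$ we have $|c_j|\le2Rn$, so
$|q_j|\le Rn/(j(n-j))$; also $q_n=0$. By the Cauchy--Schwarz inequality,
$$
\sum_{0<j<n}\left|\frac{q_{j+1}}{d_j}\right|\le\sum_{0<j<n}\frac{Rn}{j^2(n-j)^2}
=\frac Rn\sum_{0<j<n}\left(\frac1j+\frac1{n-j}\right)^2=O\left(\frac1n\right).
$$
Hence $\|T\|\le 1/2+O(\eta)$ and $\xi_{n-1}=1+O(\eta)$. For Step 3, note that $P(v\varphi_0)=0$ when
$n\ge3$. Therefore, by Lemma~\ref{lem},
$$
z\,(y^-,\varphi_0)=(y^-,v\varphi_0)=(y^--Py^-,v\varphi_0)=O(\varepsilon\eta).
$$
By \eqref{half}, $z=O(\eta)$, so the product \eqref{den} is $1+O(\eta)$ as well.
\medskip

2. Theorem~\ref{thm1} does not require $\alpha\ne0$, so it includes the Mathieu potential. Since
$$
c_jc_{n+1-j}=a_1^2+4a_2(n+1-2j)^2,
$$
it also gives the formulas in terms of $a_1,a_2$ from \cite[Sect.~6]{DM}. The relative error is uniform
for bounded $a_1,a_2$, even near the values at which a gap closes. The reason is that $c_1\cdots c_n$ is
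an exact factor in \eqref{B}. For the Mathieu potential, where all $c_j$ are equal, an exact
factorization of this kind is obtained by Cramer's rule in \cite{An}.
\medskip

3. The identities of \cite[Sect.~4]{DM} were not needed above, but they follow from the same
substitution. In the form used in \cite{Z,R} they state that
\begin{equation}\label{id}
\sum_S(-1)^{|S|}s^{\,n-2|S|}\prod_{k\in S}k(n-k)=\prod_{j=1}^n(s+2j-1-n),
\end{equation}
where $S$ runs over the subsets of $\{1,\dots,n-1\}$ with no two consecutive elements.

Let $L_+=L^0+se^{2ix}-\frac14e^{4ix}$, and take $a_1=s$, $\alpha=1/2$, $z=0$. Formula \eqref{rec} holds
for $L_+$ without its last two terms. So $f=G\sum_{0\le j<n}p_j\varphi_j$ satisfies
$$
(L_+-n^2)f=c_np_{n-1}G\varphi_n ,
$$
and its Fourier coefficients satisfy $f_0=1$ and $f_j=0$ for $j<0$. Put $F_{-1}=0$,
$F_j=d_1\cdots d_jf_j$ for $0\le j<n$, and $F_n=c_1\cdots c_n$. Comparing the coefficients of
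$\varphi_1,\dots,\varphi_n$, we get
$$
F_j=sF_{j-1}-(j-1)(n-j+1)F_{j-2},\qquad 1\le j\le n .
$$
Iterating this recurrence shows that $F_n$ equals the left side of \eqref{id}. By definition it equals
the right side.

\end{document}
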